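# Shift of First-Order Flux Line Lattice Melting by Weak Columnar and Point Disorder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how weak pinning moves the melting transition of a vortex lattice, without a Lindemann criterion, replicas, or a single-line approximation. We use a many-body version of the cage model in which each cell of a three-dimensional lattice is either caged by its neighbors or molten. At large stiffness $J$ this model has a first-order melting transition. For Gaussian disorder of small variance $g$, with arbitrary correlations along the field, we prove a formula for the shift whose leading coefficients become exact as $J\to\infty$. Point disorder moves the transition into the solid by $g/2$. Columnar disorder moves it into the liquid by $g\ln(1/g)/12\pi J$. For tracks of length $\ell$ the shift changes sign at $\ln\ell\simeq3\pi J$. The main tool is a Gaussian domination inequality that counts only the phonons of the solid.

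---

The flux lines of a clean high-temperature superconductor form a triangular lattice [1], which melts through a first-order transition [2]. Irradiation of Bi₂Sr₂CaCu₂O₈ shows that the melting line is sensitive to the geometry of the defects. Point defects shrink the solid region, while weak columnar defects enlarge it [3].

Goldschmidt [4] explained the two signs within the cage model [5], where one line moves in a fixed harmonic well. He combined a replica variational approximation with the Lindemann criterion and found shifts that are linear in the disorder strength to leading order. He left many-body effects open and suggested that they are secondary. Later work has used energy balances [6,7], density functionals [8] and simulations [9]. The closest in spirit are Mikitik and Brandt [7], who argued that point disorder lowers the free energy of the liquid more than that of the solid, and Joy and Skinner [10], who estimated that impurities stabilize a two-dimensional Wigner crystal. These treatments are all approximate or numerical.

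Here we prove both signs in an interacting model with a thermodynamic melting transition, and we obtain the sizes of the shifts. The many-body effect turns out to dominate for columnar disorder, where the shift is not linear in $g$. The logarithm responsible is familiar from Larkin's random-force approximation [11] and from planar random-field XY models [12]. What is new, to our knowledge, is a proof of matching upper and lower bounds on the full quenched free energy, valid across the transition.

Let the field point along $z$. Divide the sample into $N=M^3$ cells $x$, forming a periodic cubic lattice with $M$ even. Each cell carries a displacement $u_x$, defined modulo the triangular lattice and integrated with the normalized uniform measure. It also carries a label $n_x=1$ (caged) or $n_x=0$ (molten). Let $G_1,G_2,G_3$ be shortest reciprocal lattice vectors, of length $G$ and with zero sum, and put

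$$S_x=(\sigma_x,n_x)\in\mathbb C^3\times\mathbb R=\mathbb R^7,\qquad \sigma_{x,j}=n_xe^{iG_j\cdot u_x}.\tag{1}$$

The set $\Sigma$ of values of $S_x$ consists of the origin and a two-dimensional torus $\Sigma_c$ of caged states. In units of the temperature the Hamiltonian is

$$H=\frac J2\sum_b|\nabla S_b|^2+t\sum_xn_x+\sum_xV_x(u_x),\tag{2}$$

where $\nabla S_b=S_y-S_x$ on the nearest-neighbor bond $b=(x,y)$.

For small relative displacements, neighboring caged cells are joined by a spring of constant $K=3JG^2/2$. Thus each cage is formed by the fluctuating neighbors. A molten cell moves freely, and a caged–molten bond costs $2J$. The parameter $t$ is the cost of caging a cell, and increasing it drives melting.

As usual [13], we keep the harmonics of the pinning potential that couple to the density waves:

$$V_x(u)=-\mathrm{Re}\sum_j\bar h_{x,j}e^{iG_j\cdot u}.$$

The six real components $h^a$ of $h$ are independent centered Gaussian fields with

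$$\mathbb E\,h^a_xh^a_{x'}=\frac g3\,\delta_{x_\perp,x'_\perp}\int_{-\pi}^{\pi}e^{iq(z-z')}\,W(dq),\tag{3}$$

so that $\mathbb EV^2=g$. Here $W$ is any symmetric probability measure. At finite $M$ we round $q$ symmetrically to the nearest allowed wave number. Point disorder has uniform $W$, and columnar disorder has $W=\delta_0$. The geometry of the disorder will enter only through

$$\mathcal L=\int W(dq)\,\ln\frac{\pi}{\max(|q|,\sqrt g)}.\tag{4}$$

We write $p_g(t)=N^{-1}\mathbb E\ln Z_g(t)$ for the pressure and $\rho_g=-\partial_tp_g$ for the caged fraction. We take $M\to\infty$ first, along any convergent subsequence, and drop terms that vanish in this limit. Constants $C$ are absolute, constants $C_J$ may depend on $J$, and $\langle\cdot\rangle$ denotes the Gibbs average without disorder.

We begin with the clean system, a variant of the diluted spin models of Chayes, Shlosman and Zagrebnov [14]. The Boltzmann factor of a bond is a scalar product in real $L^2(\mathbb R^7)$:

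$$k_0(S,S')=e^{-J|S-S'|^2/2}=(\psi_S,\psi_{S'}),\qquad \psi_S(y)=(2J/\pi)^{7/4}e^{-J|y-S|^2}.$$

Replace it on each bond by $(\psi_S,U_b\psi_{S'})$, with $U_b$ an orthogonal operator, and call the resulting partition function $Z[U]$. Then

$$|Z[U]|\le Z_0.\tag{5}$$

This follows from the reflection positivity argument of Ref. [15]. Maximize $|Z|$ over all assignments from the finite set $\{1,U_b,U_b^T\}$, and choose a maximizer with the fewest nontrivial bonds. If it has one, cut the lattice into halves through that bond. Then $Z=(\Psi_+,\otimes U_b\,\Psi_-)$, with the product over the cut bonds, so $|Z|\le\|\Psi_+\|\|\Psi_-\|$. Each $\|\Psi_\pm\|^2$ is the partition function of a reflected assignment that is trivial on the cut. Both assignments must be maximizers, and one has fewer nontrivial bonds, a contradiction.

Taking $U_b$ to be a translation by $F_b/J$ gives ordinary Gaussian domination [15]:

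$$\langle e^{(F,\nabla S)}\rangle\le e^{\|F\|^2/2J},\qquad \langle e^{(f,S)}\rangle\le e^{(f,(-\nabla^2)^{-1}f)/2J}\quad\Big(\sum_xf_x=0\Big).\tag{6}$$

Expand to second order in $f$ and sum over wave vectors. Since $\int d^3p/p^2$ converges,

$$\langle|S_x-S_{\rm av}|^2\rangle\le C/J,\tag{7}$$

where "av" denotes the average over cells.

Wherever the convex function $p_0$ is differentiable, $n_{\rm av}\to\rho_0$ in probability. The last component of (7) then gives $\rho_0(1-\rho_0)\le C/J$, a forbidden gap in the sense of Ref. [16]. Since $\rho_0$ decreases from 1 to 0, for large $J$ there is a unique $t_m$ with

$$\rho_0\ge1-C/J\quad(t<t_m),\qquad \rho_0\le C/J\quad(t>t_m).\tag{8}$$

This jump is a melting transition. For $t<t_m$, Eq. (7) shows that the Bragg intensity $\langle|\sigma_{\rm av}|^2\rangle/3$ is at least $1-C/J$.

For $t>t_m$ the intensity vanishes, by a Peierls argument. Equation (6), with $F_b=\pm J$ along the last axis, shows that $k$ given bonds are all caged–molten with probability at most $\epsilon^k$, where $\epsilon=2e^{-J/2}$. With probability tending to one, no interface $I$ has more than $\ln^2M$ plaquettes. The cells outside all interfaces then form a sea with a single value of $n$. Interfaces with more than $k$ plaquettes enclose a mean volume fraction that vanishes as $k\to\infty$. The volume $v_k$ enclosed by the others satisfies

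$$\langle e^{\theta v_k}\rangle\le\exp\sum_{|I|\le k}(e^{\theta|\mathrm{int}\,I|}-1)\epsilon^{|I|}\le e^{\theta N/10}$$

for small $\theta$. Hence the sea fills at least $3/4$ of the sample with probability tending to one, and by (8) it is molten. Every caged cluster then lies inside an interface. Given the labels $n$, distinct clusters have independent uniform displacements, so $\langle|\sigma_{\rm av}|^2\rangle\to0$.

We now add the disorder. Define

$$\Gamma=\frac{g\mathcal L}{6\pi J},\qquad t_*=t_m+\Gamma-\frac g2,\qquad \kappa=1+\frac{\mathcal L}J,\qquad \delta=\frac{g\kappa}{\sqrt J}.\tag{9}$$

**Theorem.** *There is a $J_0$ such that, for $J\ge J_0$ and $0<g<g_0(J)$, and for all $W$ and $t$,*

$$\big|p_g(t)-g/2-p_0(t-t_*+t_m)\big|\le C\delta.\tag{10}$$

*Consequently*

$$\rho_g(t)\ge1-\frac CJ-\frac{C\delta}{t_*-t}\quad(t<t_*),\qquad \rho_g(t)\le\frac CJ+\frac{C\delta}{t-t_*}\quad(t>t_*).\tag{11}$$

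*In particular, the melting point $t_m(g)$, at which $\rho_g$ passes through $1/2$, equals $t_*+O(\delta)$.*

To obtain (11) from (10), compare the nonincreasing function $\rho_g$ with its average between $t$ and $t_*$, and use (8). It remains to prove (10).

Integrating over the displacement of a molten cell gives a factor $e^{\omega_x}$, where

$$\omega_x=\ln\int du\,e^{-V_x(u)}=|h_x|^2/4+O(|h_x|^3).$$

Thus $\mathbb E\omega_x=g/2+O(g^{3/2})$ and $\mathbb E\omega_x^2\le Cg^2$. From now on $\langle\cdot\rangle$ is taken at $t'=t-t_*+t_m$. Then $Z_g(t)=Z_0(t')e^{gN/2}\langle e^Y\rangle$, with

$$Y=(h,\sigma)-\Gamma\sum_xn_x+\sum_x(1-n_x)(\omega_x-g/2).\tag{12}$$

We must show that $\Delta=N^{-1}\mathbb E\ln\langle e^Y\rangle$ satisfies $|\Delta|\le C\delta$. The pressures are Lipschitz in $t$, so we may assume that $p_0$ is differentiable at $t'$.

Both bounds use the response to $h$ up to the length $r=(g\kappa)^{-1/2}$. This length diverges as $g\to0$, uniformly in $W$. Put

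$$\phi=(-\nabla^2+r^{-2})^{-1}h,\qquad F=\nabla\phi,\qquad T_x=\sum_{\alpha=1}^3F_{x,\alpha}F_{x,\alpha}^T,$$

where $\alpha$ labels the three forward bonds at $x$. We regard $h$, $\phi$ and $F$ as vectors in $\mathbb R^7$ with last component zero.

Write $\mathbb E\,h^a_x\phi^a_x=g\gamma/3$ and $\mathbb ET_x=\eta\Pi$, where $\Pi$ projects on the first six components. With $\hat q^2=2-2\cos q$, and $\hat k^2$ defined likewise in the plane,

$$\gamma=\int W(dq)\int\frac{d^2k}{(2\pi)^2}\frac1{\hat k^2+\hat q^2+r^{-2}},\qquad \eta\le\frac{g\gamma}3.$$

The inner integral is $-(2\pi)^{-1}\ln\max(|q|,1/r)+O(1)$. Hence $\gamma=\mathcal L/2\pi+O(\kappa)$, and

$$\frac{g\gamma}{3J}=\Gamma+O(\delta),\qquad \frac\eta J\le\frac{g\gamma}{3J}\le Cg\kappa.\tag{13}$$

Similarly, $\mathbb E|\phi_x|^2\le Cgr^2\int W(dq)/(1+r^2q^2)$. The range $|q|\ge\sqrt J/r$ contributes at most $1/J$ to this integral. By (4), the remaining range has weight at most $\mathcal L/\ln(r/\sqrt J)$, which is at most $\mathcal L/J^2$ for small $g$. The integral is therefore at most $\kappa/J$, and

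$$\mathbb E|\phi_x|^2\le C/J.\tag{14}$$

We prove the lower bound on $\Delta$ first. Jensen's inequality gives

$$\Delta\ge-\Gamma\rho_0(t')-Cg^{3/2},\tag{15}$$

which by (8) suffices for $t'>t_m$.

For $t'<t_m$ we let the solid deform. By (7) and (8), $S_{\rm av}$ lies within $CJ^{-1/2}$ of $\Sigma_c$ with probability at least $1/2$. Let $S^0=(1,1,1,1)$. Invariance under uniform shifts of $u$ shows that the event $\mathcal A=\{|S_{\rm av}-S^0|\le CJ^{-1/2}\}$ has probability bounded below independently of $N$. The average conditioned on $\mathcal A$ is invariant under lattice translations, so $\langle\sigma_{x,j}\rangle_{\mathcal A}=1+O(J^{-1/2})$.

Let $v_x$ be the projection of $\phi_x/J$ on the tangent plane of $\Sigma_c$ at $S^0$. Its three components are imaginary and sum to zero. The map $\sigma_{x,j}\mapsto e^{v_{x,j}}\sigma_{x,j}$ is therefore a shift of $u_x$, and it preserves the integration measure. Make this change of variables in $\langle e^Y\rangle$, restrict to $\mathcal A$, and apply Jensen's inequality.

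Terms odd in $v$ average to zero, so the mean elastic cost per cell is at most

$$\frac J2\sum_\alpha\mathbb E|\nabla_\alpha v|^2=\frac\eta J\le\frac{g\gamma}{3J}.$$

Gaussian integration by parts gives

$$\mathbb E[\bar h_{x,j}e^{v_{x,j}}]=\frac{2g\gamma}{9J}\,e^{-\mathbb E|v_{x,j}|^2/2}.$$

By (14), the mean pinning gain per cell is thus at least $(2g\gamma/3J)(1-CJ^{-1/2})$. By (13), the net gain is at least $\Gamma-C\delta$. The remaining terms of (12) contribute at least $-\Gamma-Cg^{3/2}$. Hence $\Delta\ge-C\delta$.

The upper bound needs a new inequality. Equation (6) assigns the same elastic response to all six components of $\sigma$, in molten and caged cells alike. We need a bound that counts two phonon modes in a caged cell and none in a molten one.

We first construct a symmetric matrix $P(y)$, polynomial in $y\in\mathbb R^7$, with two properties:

(a) On $\Sigma_c$ it is the orthogonal projector on the tangent plane, and $P(0)=0$.

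(b) For all $S,S'\in\Sigma$, with $c=(S+S')/2$ and $d=S'-S$, one has $P(c)d=d$.

Write $y=(y_1,y_2,y_3,y_0)$. Let $\Phi$ run over the real and imaginary parts of

$$y_0^2-y_0,\qquad|y_j|^2-y_0,\qquad(y_0-1)y_j,\qquad y_1y_2-\bar y_3,$$

all of which vanish on $\Sigma$. Put $\mathcal N=\sum_\Phi\nabla\Phi\,\nabla\Phi^T$. The matrix $\mathcal N(0)$ is invertible. On $\Sigma_c$, a null vector of $\mathcal N$ must preserve $y_0$, the moduli $|y_j|$ and the sum of the phases. The null space is therefore the tangent plane.

Shifts of $u$ act on the list of $\Phi$'s by rotations, so the spectrum of $\mathcal N$ is constant on $\Sigma_c$. Choose a polynomial $Q$ with $Q(0)=1$ that vanishes at the finitely many nonzero eigenvalues occurring on $\Sigma$. Then $P=Q(\mathcal N)$ satisfies (a). Since each $\Phi$ is quadratic, $\nabla\Phi(c)\cdot d=\Phi(S')-\Phi(S)=0$. Hence $\mathcal N(c)d=0$, which gives (b).

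**Lemma.** *For $J\ge1$, every $t$ and every bond field $F$, with $c_b=(S_x+S_y)/2$,*

$$\Big\langle\exp\sum_b\Big[F_b\cdot\nabla S_b-\frac{|P(c_b)F_b|^2}{2J}-\frac{C|F_b|^2}{J^{3/2}}-C_J|F_b|^3\Big]\Big\rangle\le1.\tag{16}$$

To prove this, we replace the translations used for (6) by flows. Consider one bond and drop its index. The product $\psi_S\psi_{S'}/k_0$ is the density of $y=c+\xi$, where $\xi$ is Gaussian with variance $1/4J$ per component. Denote this average by $[\cdot]_\xi$. Define a polynomial vector field $X$ and an antisymmetric operator $L$ by

$$X=J^{-1}e^{-\nabla_y^2/8J}\,P(y)F,\qquad L=X\cdot\nabla_y+\tfrac12\,\mathrm{div}X.$$

The exponential series terminates, and by construction $[X]_\xi=P(c)F/J$.

With $R=2JX\cdot\xi-\tfrac12\mathrm{div}X$ we have

$$L\psi_S=-(R+JX\cdot d)\psi_S,\qquad L\psi_{S'}=-(R-JX\cdot d)\psi_{S'}.$$

Antisymmetry and (b) then give

$$\frac{(\psi_S,L\psi_{S'})}{k_0}=J[X]_\xi\cdot d=F\cdot d,$$

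$$\frac{(\psi_S,L^2\psi_{S'})}{k_0}=J^2[(X\cdot d)^2]_\xi-[R^2]_\xi\ \ge\ (F\cdot d)^2-[R^2]_\xi.\tag{17}$$

The difference $R-2\xi\cdot P(c)F$ has root mean square at most $C|F|/J$. Hence

$$[R^2]_\xi\le|P(c)F|^2/J+C|F|^2J^{-3/2}.$$

To make the flow complete, multiply $X$ by $\chi(|F|y)$, where $\chi$ is smooth, compactly supported and equal to one near the origin. The modified operator $L_\chi$ generates an orthogonal operator $U=e^{L_\chi}$. Since $\psi_S$ is Gaussian, for $|F|\le1$ the cutoff changes the two matrix elements above by at most $C_J|F|^3$. The Taylor remainder of $U\psi_{S'}$ after second order has norm at most $\|L_\chi^3\psi_{S'}\|/6\le C_J|F|^3$.

As $k_0\ge e^{-6J}$, we can take the logarithm whenever $|F|$ is below a threshold depending on $J$. This yields

$$(\psi_S,U\psi_{S'})\ge k_0\exp\big(F\cdot d-\tfrac12[R^2]_\xi-C_J|F|^3\big).$$

Above the threshold the same inequality holds with $U=1$, after increasing $C_J$. Inserting these bounds in (5) proves (16).

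We now bound $\Delta$ from above. Let $\nu(\cdot)=\langle\,\cdot\,e^Y\rangle/\langle e^Y\rangle$ be the disordered Gibbs state. Let $\mathcal S$ be its entropy relative to the clean state, and put $s=\mathbb E\mathcal S/N$. We use the standard relations

$$\Delta=N^{-1}\mathbb E\,\nu(Y)-s,\qquad \nu(A)\le\mathcal S+\ln\langle e^A\rangle,\tag{18}$$

the second of which holds for any bounded observable $A$.

Summation by parts gives $(h,\sigma)=(F,\nabla S)+r^{-2}(\phi,\sigma)$. By (14), the last term contributes at most $C\delta$ per cell.

A rough entropy bound comes first. Equations (6) and (18), applied to $2F$, give

$$N^{-1}\mathbb E\,\nu\big((F,\nabla S)\big)\le s/2+6\eta/J.$$

Hence $\Delta\le Cg\kappa-s/2$. Comparison with (15) yields

$$s\le Cg\kappa=C/r^2.\tag{19}$$

It follows that $S$ remains coherent over distances of order $r$. For a lattice vector $a$ with $|a|\le2r$, let $(D_aS)_x=S_{x+a}-S_x$. The operator $B=D_a(-\nabla^2)^{-1}D_a^T$ has norm at most $C_1r^2$ and trace at most $CN$. Linearize the square by a Gaussian integral and apply (6). With $\lambda=J/(2C_1r^2)$,

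$$\langle e^{\lambda\|D_aS\|^2/2}\rangle\le\det(1-\lambda B/J)^{-7/2}\le e^{C\lambda N/J}.$$

The averaged state $\mathbb E\nu$ is translation invariant, so (18) and (19) give

$$\mathbb E\,\nu(|S_a-S_0|^2)\le C/J+2s/\lambda\le C/J.\tag{20}$$

Coherence decouples $S$ from rapidly varying functions of the disorder. Let $A_x$ be a centered stationary function of the disorder. Let $A^\square$ be its average over a square of side $\lceil r\rceil$ at the origin of the layer $z=0$. Let $f$ be a fixed Lipschitz function on $\Sigma$. Average the identity $\mathbb E[A_0\nu f(S_0)]=\mathbb E[A_a\nu f(S_a)]$ over the square, and replace $S_a$ by $S_0$ using (20). With $\|\cdot\|_2$ the root mean square over disorder, this gives

$$\big|\mathbb E[A_0\,\nu f(S_0)]\big|\le C\|A^\square\|_2+CJ^{-1/2}\|A_0\|_2.\tag{21}$$

We apply this twice. For $A=\omega-\mathbb E\omega$, independence within a layer gives $\|A^\square\|_2\le Cg/r$, while $\|A_0\|_2\le Cg$. The last sum in (12) therefore contributes at most $C\delta$ per cell.

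For $A$ an entry of $T-\eta\Pi$, we have $\|A_0\|_2\le C\eta$. Within a layer, the covariances of $F$ have Fourier transforms bounded by $g/(\hat k^2+r^{-2})$. The Wick and Parseval formulas then give

$$\|A^\square\|_2^2\le\frac{Cg^2}{r^2}\int\frac{d^2k}{(\hat k^2+r^{-2})^2}\le Cg^2.$$

Since $\mathrm{tr}[P(S_0)\Pi]=2n_0$ by (a), Eq. (21) implies

$$\frac1{2J}\,\mathbb E\,\nu\big(\mathrm{tr}[P(S_0)T_0]\big)\le\frac\eta J\,\mathbb E\,\nu(n_0)+C\delta.\tag{22}$$

Finally, use the exponent of (16) as the observable in (18). Replacing $P(c_b)$ by $P(S_x)$ costs at most $C|F_b|^2|\nabla S_b|/J$. By (20) and the Schwarz inequality, its mean is at most $C\eta J^{-3/2}\le C\delta$. The next term in (16) obeys the same bound. The cubic term has mean at most $C_J\eta^{3/2}$, which is below $\delta$ for small $g$ because $\eta\le Cg\ln(1/g)$. Equations (22) and (13) now yield

$$N^{-1}\mathbb E\,\nu\big((F,\nabla S)\big)-s\le\Gamma\,\mathbb E\,\nu(n_0)+C\delta.$$

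The first term on the right cancels the second term of (12), whatever the caged fraction is. Hence $\Delta\le C\delta$, and the theorem is proved.

For columnar disorder, $\mathcal L=\frac12\ln(1/g)+\ln\pi$. For $g$ small enough at fixed large $J$,

$$t_m(g)-t_m=\frac{g\ln(1/g)}{12\pi J}\,\big[1+O(J^{-1/2})\big].\tag{23}$$

The solid region grows, and the melting point has infinite slope at $g=0$.

For point disorder $\mathcal L\le1$, and

$$t_m(g)-t_m=-\frac g2\,\big[1+O(J^{-1/2})\big].\tag{24}$$

The solid region shrinks. The signs in (23) and (24) are those seen experimentally [3].

The theorem also covers the intermediate cases. Tracks of mean length $\ell$ have covariance proportional to $(1-1/\ell)^{|z-z'|}$. The density of $W$ is then at most $C\ell/(1+\ell^2q^2)$, so $\int W(dq)\,|\ln(\ell|q|)|\le C$. Therefore $\mathcal L=\ln\min(\ell,g^{-1/2})+O(1)$. At weak disorder the shift is negative for short tracks and positive for long ones, and the sign changes at

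$$\ln\ell=3\pi J+O(\sqrt J).\tag{25}$$

If a fraction $f$ of the variance is columnar and the rest is pointlike, then $\mathcal L=(f/2)\ln(1/g)+O(1)$. Any fixed $f>0$ therefore stabilizes the solid as $g\to0$.

The two terms in the shift have simple meanings. A molten cell explores the whole pinning landscape and gains $g/2$, whatever the correlations along $z$. The solid can gain only by deforming, and it gains $\Gamma=\mathbb E|\nabla_uV|^2\,\mathcal L/4\pi K$. Columnar forces add coherently along $z$, so every scale between the cage size and the Larkin length contributes equally to $\Gamma$. A fixed cage acts like an infrared cutoff at the cage size, and so it misses the logarithm.

These results concern the lattice model (2), at large stiffness and weak disorder, and we have not derived that model from the London interaction. It has a single elastic constant and a liquid without short-range positional correlations, so the number $1/2$ in (24) and the threshold (25) are model dependent. Columnar disorder is expected to round the first-order jump [17]. Equation (11) confines any such rounding to a window of order $\delta$, which is small compared with the shift (23), but it does not decide whether a jump survives. The low-temperature entanglement line of Refs. [4,5] lies outside the regime treated here.

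---

[1] G. Blatter et al., Rev. Mod. Phys. **66**, 1125 (1994).

[2] E. Zeldov et al., Nature **375**, 373 (1995).

[3] B. Khaykovich et al., Phys. Rev. B **56**, R517 (1997).

[4] Y. Y. Goldschmidt, arXiv:cond-mat/9609258; extended version, arXiv:cond-mat/9703166.

[5] D. R. Nelson and V. M. Vinokur, Phys. Rev. B **48**, 13060 (1993); D. Ertaş and D. R. Nelson, Physica C **272**, 79 (1996).

[6] A. I. Larkin and V. M. Vinokur, Phys. Rev. Lett. **75**, 4666 (1995); A. V. Lopatin and V. M. Vinokur, arXiv:cond-mat/0307123.

[7] G. P. Mikitik and E. H. Brandt, arXiv:cond-mat/0304380.

[8] G. I. Menon and C. Dasgupta, Phys. Rev. Lett. **73**, 1023 (1994); C. Dasgupta and O. T. Valls, arXiv:cond-mat/0401589 and cond-mat/0609773.

[9] S. Tyagi and Y. Y. Goldschmidt, arXiv:cond-mat/0302127.

[10] S. Joy and B. Skinner, arXiv:2502.11235.

[11] A. I. Larkin, Sov. Phys. JETP **31**, 784 (1970).

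[12] N. Crawford, Commun. Math. Phys. **328**, 203 (2014).

[13] T. Giamarchi and P. Le Doussal, Phys. Rev. B **52**, 1242 (1995); M. J. P. Gingras and D. A. Huse, Phys. Rev. B **53**, 15193 (1996).

[14] L. Chayes, S. B. Shlosman and V. A. Zagrebnov, J. Stat. Phys. **98**, 537 (2000).

[15] J. Fröhlich, B. Simon and T. Spencer, Commun. Math. Phys. **50**, 79 (1976); M. Biskup, arXiv:math-ph/0610025.

[16] M. Biskup and L. Chayes, Commun. Math. Phys. **238**, 53 (2003); M. Biskup and R. Kotecký, arXiv:math-ph/0505011.

[17] M. Aizenman and J. Wehr, Commun. Math. Phys. **130**, 489 (1990); R. L. Greenblatt, M. Aizenman and J. L. Lebowitz, Phys. Rev. Lett. **103**, 197201 (2009).
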